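\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\imag}{\mathrm i}
\newcommand{\diff}{\mathrm d}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\clos}{\operatorname{clos}}
\newcommand{\PSL}{\mathrm{PSL}_2(\R)}
\newcommand{\M}{\mathcal M_\beta}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}

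\begin{document}

\title{Spectral synthesis and the Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ be the span of the functions $\e^{\imag\pi nx}$ and
$\e^{\imag\pi\beta n/x}$, $n\in\Z$. Its pre-annihilator in $L^1(\R)$ is a
space of solutions of the Klein-Gordon equation which vanish on a
lattice-cross. This space is known to be trivial for $\beta\le1$ and
infinite-dimensional for $\beta>1$. We determine it for every $\beta>1$. It is
the closed span of the alternating sums of Poisson kernels over certain finite
cycles in the upper half-plane, together with one function built from the
invariant density of a Gauss-type map. This identifies the weak-star closure
of $\M$, and also the closed span in $H^p$, $1<p<+\infty$, of the powers of
two atomic inner functions. The result comes from a theorem of
Stone-Weierstrass type for two Fuchsian groups which generate a dense subgroup
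of $\PSL$. The proof combines a Liv\v sic theorem for isometric actions with
Birkhoff's ergodic theorem and Plessner's theorem. No arithmetic condition on
$\beta$ is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background: the Klein-Gordon equation and the lattice-cross}
Each $f\in L^1(\R)$ gives a bounded solution
\[
u_f(x_1,x_2)=\int_\R\e^{\imag\pi(x_1t+x_2/t)}f(t)\,\diff t
\]
of the Klein-Gordon equation $(\partial_{x_1}\partial_{x_2}+\pi^2)u=0$. These
are the Fourier transforms of the absolutely continuous measures on the
hyperbola $x_1x_2=1$. For $\beta>0$, put
\[
\M=\operatorname{span}\big\{\e^{\imag\pi nx},\ \e^{\imag\pi\beta n/x}:\
n\in\Z\big\}\subset L^\infty(\R),
\]
and let $\M^\perp\subset L^1(\R)$ be the pre-annihilator. Then
$f\in\M^\perp$ exactly when $u_f$ vanishes on the lattice-cross
$(\Z\times\{0\})\cup(\{0\}\times\beta\Z)$. The hyperbola and the lattice-cross
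form a \emph{Heisenberg uniqueness pair} if $\M^\perp=\{0\}$.

\subsection{Heisenberg uniqueness pairs for the hyperbola}
The following two theorems, from \cite{HM1} and \cite{CHM}, locate a phase
transition at $\beta=1$.

\begin{thml}[Hedenmalm, Montes-Rodr\'\i guez]\label{thm-A}
The space $\M$ is weak-star dense in $L^\infty(\R)$ if and only if
$\beta\le1$.
\end{thml}

\begin{thml}[Canto-Mart\'\i n, Hedenmalm, Montes-Rodr\'\i guez]\label{thm-B}
For $\beta>1$, the space $\M^\perp$ is infinite-dimensional.
\end{thml}

Theorem \ref{thm-A} has been carried over to $H^\infty$ in \cite{HM2},
\cite{HM3}, to shifted and perturbed crosses by Radchenko and Ramos
\cite{RR}, and to other pairs of inner functions by Miheisi \cite{Mi}. Wan
\cite{Wa} obtained the analogue of Theorem \ref{thm-B} for one branch of the
hyperbola and arbitrary shifts.

These results do not say what $\M^\perp$ consists of when $\beta>1$, or which
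functions can be approximated from $\M$. The available descriptions are
implicit. In \cite[Proposition 6.1]{CHM}, membership in $\M^\perp$ is
rewritten as an equation for a Perron-Frobenius operator, which is then solved
for data of bounded variation. For one branch, \cite{Wa} parametrizes all
solutions by the data for which a certain Green series converges. Our aim is
to give explicit generators of $\M^\perp$.

\subsection{Closed bolts}
Let $\C_+$ be the upper half-plane and $P_z(x)=\pi^{-1}\im z/|x-z|^2$ its
Poisson kernel. We use the same letter for a function on $\R$ and for its
Poisson extension.

Let $\Gamma_1,\Gamma_2$ be subgroups of $\PSL$, and let $G$ be the group they
generate. For the lattice-cross, the relevant groups are
\begin{equation}\label{eq-groups}
\Gamma_1=\{z\mapsto z+2k:\ k\in\Z\},\qquad\Gamma_2=\iota\Gamma_1\iota,\qquad
\text{where }\iota(z)=-\beta/z.
\end{equation}
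A \emph{closed bolt} is a finite sequence $z_0,z_1,\ldots,z_{2n}=z_0$ in
$\C_+$ such that
\[
z_{2k-1}\in\Gamma_1z_{2k-2},\qquad z_{2k}\in\Gamma_2z_{2k-1},\qquad
k=1,\ldots,n.
\]
In the case \eqref{eq-groups}, we alternately change $z$ and $\beta/z$ by even
integers, and come back to the starting point. The expressions
\[
\sum_{k=1}^{2n}(-1)^kh(z_k)\qquad\text{and}\qquad\sum_{k=1}^{2n}(-1)^kP_{z_k}
\]
are called a \emph{bolt sum} of $h$ and a \emph{bolt function}, respectively.
If $h$ is invariant under $\Gamma_1$ or under $\Gamma_2$, the terms of a bolt
sum cancel in pairs. So for the groups \eqref{eq-groups}, the bolt functions
are rational functions which belong to $\M^\perp$.

Every elliptic element of $G$ gives a closed bolt through its fixed point. The
bolts with $n=1$ are the pairs of points which $\M$ fails to separate, such as
\begin{equation}\label{eq-pair}
z_0=-1+\imag\sqrt{\beta-1},\qquad z_1=1+\imag\sqrt{\beta-1}.
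\end{equation}
It is observed in \cite[Subsection 1.4]{CHM} that there are only finitely many
such pairs, so that they cannot account for Theorem \ref{thm-B}. We shall see
that the longer bolts account for all of $\M^\perp$, up to at most one
dimension.

\subsection{The closure of $\M$}
Let $\tau_\beta(x)$ be the representative of $-\beta/x$ modulo $2$ in
$(-1,1]$. For $\beta>1$, this map of $(-1,1]$ has a unique invariant
probability density $\varrho_0$, and $\varrho_0$ is of bounded variation
\cite[Theorem 7.2]{CHM}. We extend $\varrho_0$ by zero to $\R$ and put, as in
\cite[Remark 8.4]{CHM},
\begin{equation}\label{eq-psi}
\psi_0(x)=\varrho_0(x)-\frac{\beta}{x^2}\,\varrho_0\Big(-\frac\beta x\Big).
\end{equation}
Let $e_n$ be the Poisson extension of $\e^{\imag\pi nx}$. Thus
$e_n(z)=\e^{\imag\pi nz}$ for $n\ge0$ and $e_n(z)=\e^{\imag\pi n\bar z}$ for
$n<0$.

\begin{thm}\label{thm-closure}
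$(1<\beta<+\infty)$ For $h\in L^\infty(\R)$, the following are equivalent.

\noindent$(i)$ The function $h$ is in the weak-star closure of $\M$.

\noindent$(ii)$ All bolt sums of $h$ vanish, and $\int_\R h\psi_0\,\diff x=0$.

\noindent$(iii)$ There is an expansion
\[
h(z)=\sum_{n\in\Z}a_ne_n(z)+\sum_{n\in\Z}b_ne_n(-\beta/z),\qquad z\in\C_+,
\]
where both series converge absolutely at every point of $\C_+$.
\end{thm}

For $\beta=1$, expansions as in $(iii)$ are the hyperbolic Fourier series of
\cite{BHMRV}. The dual form of Theorem \ref{thm-closure} reads as follows.

\begin{thm}\label{thm-synthesis}
$(1<\beta<+\infty)$ The space $\M^\perp$ is the closed linear span in
$L^1(\R)$ of the bolt functions and $\psi_0$.
\end{thm}

This is a spectral synthesis theorem. If $f$ is a bolt function, then in the
quadrant $x_1\ge0\ge x_2$ the solution $u_f$ is a finite sum of complex plane
waves,
\[
u_f(x_1,x_2)=\sum_{k=1}^{2n}(-1)^k\e^{\imag\pi(x_1z_k+x_2/z_k)}.
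\]
Every solution $u_f$ which vanishes on the lattice-cross is a uniform limit on
$\R^2$ of linear combinations of these elementary solutions and $u_{\psi_0}$.

The role of $\psi_0$ is easiest to see in the spaces $L^p=L^p(\R,m)$, where
$\diff m=P_\imag\,\diff x$. Let $\cB^p$ be the space of functions in $L^p$
whose bolt sums all vanish.

\begin{thm}\label{thm-Lp}
$(1<\beta<+\infty,\ 1<p<+\infty)$ The closure of $\M$ in $L^p$ consists of
those $h\in\cB^p$ for which $\int_\R h\psi_0\,\diff x=0$. Moreover,
\[
\cB^p=\clos\M\oplus\operatorname{span}\{\log|x|\}.
\]
\end{thm}

\subsection{Two Fuchsian groups}
The groups \eqref{eq-groups} generate a dense subgroup of $\PSL$ for all
$\beta>1$ except the Hecke values $1/\cos^2(\pi/k)$, $k=3,4,\ldots$. Density
is the property which matters. Let $L^\infty(\Gamma)$ denote the
$\Gamma$-invariant functions in $L^\infty(\R)$, and let $\cA^p$ be the closure
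of $L^\infty(\Gamma_1)+L^\infty(\Gamma_2)$ in $L^p$, taken in the weak-star
sense if $p=\infty$. We count the elementary Fuchsian groups among those of
the second kind.

\begin{thm}\label{thm-fuchsian}
$(1<p\le+\infty)$ Let $\Gamma_1,\Gamma_2$ be finitely generated Fuchsian
groups of the second kind which together generate a dense subgroup of $\PSL$.
Then $\cA^p$ is a subspace of $\cB^p$ of codimension at most one.
\end{thm}

By Theorem \ref{thm-Lp}, codimension one does occur.

\subsection{Discussion about the method}
Bolts are a classical tool for uniform approximation by a sum of two algebras;
see \cite{Kh}. In that theory closed bolts do not suffice in general. Marshall
and O'Farrell \cite{MO} showed, by means of the ergodic theorem, that the
annihilating measures are generated by infinite bolts. We borrow their idea of
following an annihilating measure along a random infinite bolt. Here these
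bolts run on the boundary $\R$, and the problem is to replace them by finite
bolts in the interior. This takes two steps.

First, we show that if the bolt sums of $h$ vanish, and one more linear
condition holds, then $h=g_1+g_2$ in $\C_+$, with $g_j$ harmonic and
$\Gamma_j$-invariant. This is a cohomological equation with vanishing periodic
data, as in the theorem of Liv\v sic \cite{Li}. But $G$ acts on $\C_+$ by
isometries, so there is no hyperbolicity to use. We close orbits at elliptic
fixed points instead, and control the errors by the Solovay-Kitaev commutator
iteration \cite{DN}, which works in every dense subgroup.

Second, we show that such an $h$ is annihilated by every $f$ which annihilates
both spaces $L^\infty(\Gamma_j)$. We cannot integrate term by term, since $f$
is merely integrable and $g_1,g_2$ are not known to have boundary values.
We prove that if $\int hf\,\diff x\ne0$, then $g_1$ has infinite limits in
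Stolz angles on a set of positive measure. This contradicts Plessner's
theorem.

\subsection{Structure of the paper}
Section \ref{sec-prelim} collects the classical facts we use. The Liv\v sic
theorem is proved in Section \ref{sec-livsic}. The two steps above are carried
out in Sections \ref{sec-split} and \ref{sec-flows}, and they are combined in
Section \ref{sec-proofs}. In Section \ref{sec-final} we treat the Hardy
spaces, answer a question from \cite{CHM}, and state what is left open.

\section{Poisson extensions and Fuchsian groups}\label{sec-prelim}

\subsection{Poisson extensions}
We write $d$, $\nabla$, $\Delta$ for the distance, gradient, and Laplacian of
the metric $|\diff z|/\im z$, and we take $o=\imag$ as base point. The
geodesic segment from $z$ to $w$ is $[z,w]$, and $[o,x)$ is the ray from $o$
to the boundary point $x$. The letter $C$ stands for constants which may
change from line to line.

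We have $P_z\le\e^{d(z,o)}P_o$ and $|\nabla_zP_z|=P_z$. By H\"older's
inequality, it follows that
\begin{equation}\label{eq-poisson}
|h(z)|\le\|h\|_{L^p}\,\e^{d(z,o)/p},\qquad
|\nabla h(z)|\le\|h\|_{L^1}\,\e^{d(z,o)}.
\end{equation}
For $K\ge0$, consider the nontangential approach regions
\[
\Omega_K(x)=\big\{z\in\C_+:\ \dist(z,[o,x))\le2,\ \ d(z,o)\ge K\big\},
\]
and put
\[
Nh(x)=\sup_{z\in\Omega_0(x)}|h(z)|,\qquad
\omega_K(x)=\sup_{z\in\Omega_K(x)}|h(z)-h(x)|.
\]
The maximal operator $N$ is bounded on $L^p$ for $1<p\le+\infty$. By Fatou's
theorem, $|h|\le Nh$ and $\omega_K\le2Nh$ almost everywhere, and $\omega_K$
decreases to $0$ almost everywhere as $K\to+\infty$. For the next result, see
\cite[Chapter VI]{GM}.

\begin{thml}[Plessner]\label{thm-plessner}
Let $\Phi$ be holomorphic in $\C_+$. For almost every $x\in\R$, either $\Phi$
has a finite nontangential limit at $x$, or $\Phi$ maps every truncated Stolz
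angle at $x$ onto a dense subset of $\C$.
\end{thml}

In particular, let $g$ be a real harmonic function in $\C_+$. Then the points
$x$ such that $g(z)\to+\infty$, or $g(z)\to-\infty$, as $z\to x$ with
$\dist(z,[o,x))\le1$, form a null set.

\subsection{Fuchsian groups and splitting}
From now on, $\Gamma_1$ and $\Gamma_2$ are finitely generated Fuchsian groups
of the second kind. Let $\cC_j$ be the closed hyperbolic convex hull of the
orbit $\Gamma_jo$. We need two classical consequences of geometric finiteness
(for background, see \cite[Chapter 10]{Be}). The limit set of $\Gamma_j$ has
Lebesgue measure zero. Also, there are a compact set $Q\subset\C_+$ and
finitely many closed horodiscs $B_1,\ldots,B_r$, based at parabolic fixed
points of $\Gamma_j$, such that
\begin{equation}\label{eq-core}
\cC_j\subset\Gamma_j(Q\cup B_1\cup\cdots\cup B_r).
\end{equation}
Both facts are obvious for the groups \eqref{eq-groups}.

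\begin{defn}\label{def-split}
A function $h\in L^1$ \emph{splits} if $h=g_1+g_2$ in $\C_+$, where $g_j$ is
harmonic and $\Gamma_j$-invariant, and where for some $0<\theta<1$,
\begin{equation}\label{eq-split}
|g_j(z)|\le C\,\e^{\theta\dist(z,\cC_j)},\qquad z\in\C_+,\ \ j=1,2.
\end{equation}
The functions in $L^p$ which split form a linear subspace $\cD^p$ of $\cB^p$.
\end{defn}

\subsection{The function $\psi_0$}
Let $\beta>1$. By \eqref{eq-psi}, the function $(1+x^2)\psi_0(x)$ is bounded,
and
\[
\int_\R h\psi_0\,\diff x=\int_{-1}^1(h-h\circ\iota)\,\varrho_0\,\diff x,\qquad
h\in L^1.
\]
If $h$ is $2$-periodic, then $h\circ\iota=h\circ\tau_\beta$ on $[-1,1]$, and
the integral vanishes by the invariance of $\varrho_0$. The integral changes
sign when $h$ is replaced by $h\circ\iota$. So $\psi_0$ annihilates both
$L^\infty(\Gamma_1)$ and $L^\infty(\Gamma_2)$. On the other hand,
\begin{equation}\label{eq-lyap}
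\int_\R\log|x|\,\psi_0(x)\,\diff x
=\int_{-1}^1\log\frac{x^2}{\beta}\,\varrho_0(x)\,\diff x\le-\log\beta<0.
\end{equation}

\section{A Liv\v sic theorem for dense subgroups}\label{sec-livsic}

\subsection{Purpose of the section; some notation}
Let $F$ be a group which acts on $\C_+$ through a homomorphism $F\to\PSL$ with
dense image. A \emph{cocycle} is a family of $C^1$-smooth functions
$c(w,\cdot):\C_+\to\C$, $w\in F$, with
\begin{equation}\label{eq-cocycle}
c(ww',z)=c(w,w'z)+c(w',z).
\end{equation}
We write
\[
|w|=d(wo,o),\qquad\|w\|=\sup_{z\in\C_+}\e^{-d(z,o)}|\nabla c(w,z)|.
\]
From \eqref{eq-cocycle} we get
\begin{equation}\label{eq-cost}
\|ww'\|\le\e^{|w'|}\|w\|+\|w'\|,\qquad\|w^{-1}\|\le\e^{|w|}\|w\|.
\end{equation}

\begin{thm}\label{thm-livsic}
Suppose that $\|w\|<+\infty$ for every $w\in F$, and that $c(w,z)=0$ whenever
$wz=z$. Then there is a continuous function $g$ on $\C_+$, unique up to an
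additive constant, such that
\begin{equation}\label{eq-cob}
c(w,z)=g(wz)-g(z),\qquad w\in F,\ \ z\in\C_+.
\end{equation}
\end{thm}

By density, some $a\in F$ acts as a nontrivial rotation. Moving the base point
changes $\|\cdot\|$ by at most a constant factor. So, in this section only, we
take $o$ to be the fixed point of $a$. We fix a left-invariant Riemannian
distance $D$ on $\PSL$, and apply it to elements of $F$ through their images.

\subsection{The Solovay-Kitaev iteration}
The next lemma is the Solovay-Kitaev argument (cf.\ \cite{DN}), with
$\|\cdot\|$ in place of the word length.

\begin{lem}\label{lem-SK}
For each compact set $L\subset\PSL$ there are constants $C,b$ with the
following property. For every $\gamma\in L$ and every $n\ge1$, there is
$w\in F$ with $D(w,\gamma)\le2^{-n}$ and $\|w\|\le Cn^b$.
\end{lem}

\begin{proof}
We may assume that $L$ contains a neighborhood of the identity. Say that a
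pair $(\delta,M)$ is \emph{attained} if each $\gamma\in L$ is within distance
$\delta$ of some $w\in F$ with $\|w\|\le M$. By density and compactness, every
$\delta>0$ is attained with some finite $M$. We claim that there are
$0<\delta_0<1$ and $C_1$ such that if $(\delta,M)$ is attained and
$\delta\le\delta_0$, then so is $(\delta^{5/4},C_1M)$.

Given $\gamma\in L$, choose $w$ as above. Then $\gamma w^{-1}=\exp X$ with
$|X|=O(\delta)$. The Lie algebra $\mathfrak{sl}_2(\R)$ has a basis consisting
of brackets, so
\[
X=\sum_{k=1}^3[Y_k,Z_k],\qquad|Y_k|,|Z_k|=O(\delta^{1/2}).
\]
Choose $u_k,v_k\in F$ within distance $\delta$ of $\exp Y_k,\exp Z_k$, with
$\|u_k\|,\|v_k\|\le M$. Their logarithms are $Y_k+O(\delta)$ and
$Z_k+O(\delta)$. By the Campbell-Hausdorff formula, the commutator
$t_k=u_kv_ku_k^{-1}v_k^{-1}$ has logarithm $[Y_k,Z_k]+O(\delta^{3/2})$. Hence
$w'=t_1t_2t_3w$ satisfies $D(w',\gamma)=O(\delta^{3/2})$, and this is at most
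$\delta^{5/4}$ if $\delta_0$ is small. The element $w'$ is a product of
thirteen factors whose images lie in a fixed compact set. So
$\|w'\|\le C_1M$ by \eqref{eq-cost}, and the claim follows.

After $k$ iterations, the pair $(\delta_0^{(5/4)^k},C_1^kM_0)$ is attained,
where $M_0$ is a constant. The precision $2^{-n}$ is reached with
$k=O(1+\log n)$.
\end{proof}

\subsection{Closing an orbit at an elliptic fixed point}

\begin{lem}\label{lem-closing}
There is $\delta_1>0$, and for each $R$ a constant $C_R$, such that
\begin{equation}\label{eq-closing}
|c(w',o)-c(w,o)|\le C_R\big(1+\|w\|+\|w'\|\big)\,d(wo,w'o)
\end{equation}
whenever $|w|,|w'|\le R$ and $d(wo,w'o)\le\delta_1$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq-closing0}
|c(v,o)|\le C(1+\|v\|)\,|v|\qquad\text{if }|v|\le\delta_1.
\end{equation}
The element $v$ is within distance $O(|v|)$ of a rotation $\rho$ about $o$,
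and $av$ is within distance $O(|v|)$ of $a\rho$. Since $a$ is a nontrivial
rotation, at least one of $\rho$ and $a\rho$ lies outside a fixed open
neighborhood of the identity. The rotations about $o$ outside this
neighborhood form a compact subset of the open set of elliptic elements, where
the fixed point depends smoothly on the element. So if $\delta_1$ is small,
one of the elements $v'\in\{v,av\}$ has a fixed point $z$ with
$d(z,o)\le C|v|$. By hypothesis $c(v',z)=0$, and therefore
\[
|c(v',o)|\le C\|v'\|\,|v|\le C(1+\|v\|)\,|v|.
\]
Moreover $c(a,o)=0$, so that $|c(av,o)-c(v,o)|=|c(a,vo)|\le C|v|$. This proves
\eqref{eq-closing0} in both cases.

Now put $v=w^{-1}w'$. Then $|v|=d(wo,w'o)$, and
$\|v\|\le C_R(\|w\|+\|w'\|)$ by \eqref{eq-cost}. Since
\[
c(w',o)-c(w,o)=\big(c(w,vo)-c(w,o)\big)+c(v,o),
\]
the estimate \eqref{eq-closing} follows from \eqref{eq-closing0} and the
definition of $\|w\|$.
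\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-livsic}]
Call a sequence $(w_n)$ in $F$ \emph{admissible for} $z$ if
$d(w_no,z)=O(2^{-n})$ and $\|w_n\|$ grows at most polynomially. By Lemma
\ref{lem-SK}, such sequences exist, with uniform constants for $z$ in a
compact set. By Lemma \ref{lem-closing}, the limit
\[
g(z)=\lim_{n\to+\infty}c(w_n,o)
\]
exists and does not depend on the admissible sequence. For the sequences of
Lemma \ref{lem-SK}, the error after $n$ terms is $O(n^b2^{-n})$, uniformly on
compact sets. One more application of Lemma \ref{lem-closing} gives
$|g(z)-g(z')|=O(n^b2^{-n})$ when $z,z'$ lie in a compact set and
$d(z,z')\le2^{-n}$. So $g$ is continuous.

If $(w_n)$ is admissible for $z$ and $w\in F$, then $(ww_n)$ is admissible for
$wz$, by \eqref{eq-cost}. Letting $n\to+\infty$ in
$c(ww_n,o)=c(w,w_no)+c(w_n,o)$, we obtain \eqref{eq-cob}. The difference of
two solutions is continuous and constant on a dense orbit, which gives the
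uniqueness.
\end{proof}

\section{From bolt sums to splitting}\label{sec-split}

\subsection{The cocycle of a function}
In this section we show that $\cD^p$ has codimension at most one in $\cB^p$.
Let $1<p<+\infty$ and $\theta=1/p$. Let $F=\Gamma_1*\Gamma_2$ be the free
product, which acts on $\C_+$ through $G$. For $h\in\cB^p$, put
\[
c(\gamma,z)=0\quad(\gamma\in\Gamma_1),\qquad
c(\gamma,z)=h(\gamma z)-h(z)\quad(\gamma\in\Gamma_2).
\]
These are cocycles on the two factors, so they extend uniquely to a cocycle on
$F$. Explicitly, let $w=b_na_n\cdots b_1a_1$ with $a_k\in\Gamma_1$ and
$b_k\in\Gamma_2$, and put $z_{2k-1}=a_kz_{2k-2}$, $z_{2k}=b_kz_{2k-1}$. Then
\[
c(w,z_0)=\sum_{k=1}^{2n}(-1)^kh(z_k).
\]
Thus $c(w,\cdot)$ is a finite linear combination of the functions
$h\circ\gamma$, $\gamma\in G$. It is harmonic, and \eqref{eq-poisson} gives
\begin{equation}\label{eq-cgrowth}
\|w\|<+\infty,\qquad|c(w,z)|\le C_w\,\e^{\theta d(z,o)}.
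\end{equation}
If $wz_0=z_0$, then $c(w,z_0)$ is a bolt sum, and hence $0$. Finally, if $g$
solves \eqref{eq-cob}, then $g_1=g$ is $\Gamma_1$-invariant and $g_2=h-g$ is
$\Gamma_2$-invariant.

We shall use the following remark twice. Suppose a harmonic function in $\C_+$
is periodic in $\re z$ and is $O((\im z)^\theta)$ as $\im z\to+\infty$. Since
$\theta<1$, its Fourier expansion contains neither the term $\im z$ nor any
growing exponential. So it is bounded on each half-plane $\im z\ge y>0$.

\subsection{The dense case}

\begin{prop}\label{prop-dense}
$(1<p<+\infty)$ If $G$ is dense in $\PSL$, then $\cD^p$ has codimension at
most one in $\cB^p$.
\end{prop}

\begin{proof}
Let $h\in\cB^p$, and let $g$ be given by Theorem \ref{thm-livsic}. As the
functions $c(w,\cdot)$ are harmonic, the distribution $\Delta g$ is invariant
under $G$. By density it is invariant under $\PSL$, so it is a constant
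$\kappa(h)$. By the uniqueness of $g$, the functional $\kappa$ is linear.
Suppose that $\kappa(h)=0$. Then $g$ is harmonic, by Weyl's lemma, and it
remains to check \eqref{eq-split}.

Choose a finite set $S\subset F$ such that each point at distance $2$ from $o$
is within distance $1$ of some $s^{-1}o$, $s\in S$. If $d(z,o)\ge2$, there is
then $s\in S$ with $d(sz,o)\le d(z,o)-1$. By \eqref{eq-cob} and
\eqref{eq-cgrowth}, we have $|g(z)|\le|g(sz)|+C\e^{\theta d(z,o)}$. We iterate
and sum a geometric series. Together with \eqref{eq-poisson}, this gives
\begin{equation}\label{eq-ggrowth}
|g_j(z)|\le C\,\e^{\theta d(z,o)},\qquad j=1,2.
\end{equation}
Consider a horodisc $B_k$ from \eqref{eq-core}. After we move its base point
to $\infty$, the function $g_j$ is periodic, and it is $O((\im z)^\theta)$ by
\eqref{eq-ggrowth}. So $g_j$ is bounded on $B_k$.

Now let $z\in\C_+$, and let $\zeta$ be the point of $\cC_j$ nearest to $z$.
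Both sides of \eqref{eq-split} are $\Gamma_j$-invariant, so we may assume that
$\zeta$ lies in $Q$ or in some $B_k$. If $\zeta\in Q$, then
$d(z,o)\le d(z,\zeta)+C$, and \eqref{eq-split} follows from
\eqref{eq-ggrowth}. If both $\zeta$ and $z$ lie in $B_k$, then
$|g_j(z)|\le C$. If $\zeta\in B_k$ and $z\notin B_k$, then $[\zeta,z]$ meets
$\partial B_k$. An element of the stabilizer of $B_k$ in $\Gamma_j$ moves the
intersection point into a fixed compact set, and we use \eqref{eq-ggrowth}
again.
\end{proof}

\subsection{The groups of the lattice-cross}
In this subsection the groups are given by \eqref{eq-groups}, and $\beta>1$.
Put $y_0=\sqrt{(\beta-1)/2}$ and $q=2\beta/(1+\beta)>1$. Since
$\im\iota(z)=\beta\im z/|z|^2$, we have
\begin{equation}\label{eq-reduce}
\im\iota(z)\ge q\im z\qquad\text{if }|\re z|\le1\text{ and }\im z\le y_0.
\end{equation}

\begin{lem}\label{lem-cusps}
$(1<\beta<+\infty,\ 1<p<+\infty)$ Let $h\in L^p$ and $h=g_1+g_2$ in $\C_+$,
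where $g_j$ is harmonic and $\Gamma_j$-invariant. Then \eqref{eq-split} holds
for some $0<\theta<1$ if and only if $g_1$ and $g_2\circ\iota$ are bounded on
the half-plane $\im z\ge1$.
\end{lem}

\begin{proof}
The functions $\phi_1=g_1$ and $\phi_2=g_2\circ\iota$ are $2$-periodic. Each
of the sets $\cC_1$ and $\iota\cC_2$ contains a half-plane $\im z\ge C$ and is
contained in the half-plane $\im z\ge1$. The first inclusion gives the
necessity. By the second, the sufficiency follows once we show that
\[
M(y):=\max_{j=1,2}\ \sup_{\im z\ge y}|\phi_j(z)|=O(y^{-1/p})\qquad
\text{as }y\to0.
\]
By assumption, $M(y)$ is finite for each $y>0$. We have
\[
\phi_1(z)=h(z)-\phi_2(\iota z),\qquad\phi_2(z)=h(\iota z)-\phi_1(\iota z).
\]
If $|\re z|\le1$ and $y\le\im z\le y_0$, then $h(z)$ and $h(\iota z)$ are
$O(y^{-1/p})$, by \eqref{eq-poisson}. By periodicity and \eqref{eq-reduce}, we
get $M(y)\le M(qy)+Cy^{-1/p}$ for $y\le y_0$. Iteration gives the estimate.
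\end{proof}

\begin{prop}\label{prop-cross}
$(1<\beta<+\infty,\ 1<p<+\infty)$ For the groups \eqref{eq-groups}, the space
$\cD^p$ has codimension at most one in $\cB^p$.
\end{prop}

\begin{proof}
The group $G$ is non-elementary, so it is either dense or discrete. In view of
Proposition \ref{prop-dense}, we assume that it is discrete. The involution
$\iota$ normalizes $G$. By \eqref{eq-reduce}, every $G$-orbit therefore meets
$B\cup\iota B$, where $B=\{\im z\ge y_0\}$. So $X=G\backslash\C_+$ is a
compact Riemann surface $\bar X$ with one or two punctures, and each puncture
is represented by $\infty$ or by $0$.

Let $h\in\cB^p$. If $w\in F$ acts trivially, then $c(w,\cdot)=0$. Hence $c$
descends to a cocycle on $G$. Take a smooth function $\chi$ such that the sum
$\sum_{\gamma\in G}\chi\circ\gamma$ is locally finite and equal to $1$. By
\eqref{eq-cocycle}, the smooth function
\[
g(z)=-\sum_{\gamma\in G}\chi(\gamma z)\,c(\gamma,z)
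\]
solves \eqref{eq-cob}. We are free to subtract a $G$-invariant function from
$g$.

For each puncture, choose a representative $\xi\in\{\infty,0\}$. Put $j=1$,
$\tilde g=g$ if $\xi=\infty$, and $j=2$, $\tilde g=g-h$ if $\xi=0$. Then
$\tilde g$ is invariant under $\Gamma_j$, which has finite index in the
stabilizer $G_\xi$. Average $\tilde g$ over $G_\xi/\Gamma_j$. The average
descends to a neighborhood of the puncture. We multiply it by a fixed cut-off
function, equal to $1$ near the puncture, and subtract the resulting
$G$-invariant function from $g$. By \eqref{eq-cob}, the new $g$ is a finite
linear combination of the functions $h\circ\gamma$ in a small horodisc at
$\xi$. By \eqref{eq-cob} again, the same is true at each point of $G\xi$. So
it is true at both $\infty$ and $0$.

Now $\Delta g$ is $G$-invariant and has compact support in $X$. Put
$\kappa(h)=\int_X\Delta g\,\diff A$, where $\diff A$ is hyperbolic area. All
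steps of the construction are linear in $h$. Suppose that $\kappa(h)=0$. The
form $\Delta g\,\diff A$ on $\bar X$ then has integral zero, and its density
is in $L^r$ for some $r>1$, being singular only at the elliptic points. Its
Green potential is continuous on $\bar X$ and lifts to a bounded $G$-invariant
solution $u$ of $\Delta u=\Delta g$. The functions $g_1=g-u$ and $g_2=h-g_1$
are harmonic and invariant under $\Gamma_1$ and $\Gamma_2$, respectively. By
\eqref{eq-poisson}, the periodic functions $g_1$ and $g_2\circ\iota$ are
$O((\im z)^\theta)$ as $\im z\to+\infty$, so they are bounded for
$\im z\ge1$. By Lemma \ref{lem-cusps}, $h$ splits.
\end{proof}

\section{From splitting to approximation}\label{sec-flows}

\subsection{Purpose of the section}
Here we make no assumption on $G$. We prove the following.

\begin{prop}\label{prop-flow}
Let $\mu$ be a finite absolutely continuous measure on $\R$ which annihilates
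$L^\infty(\Gamma_1)$ and $L^\infty(\Gamma_2)$. If $h$ splits and
$\int Nh\,\diff|\mu|<+\infty$, then $\int h\,\diff\mu=0$.
\end{prop}

The hypotheses pass to real and imaginary parts. So we assume that $\mu$, $h$,
$g_1$, $g_2$ are real and that $\mu\ne0$. The positive and negative parts
$\mu^+$ and $\mu^-$ have the same mass, and we normalize it to be $1$. We put
$j(k)=1$ for even $k$ and $j(k)=2$ for odd $k$.

\subsection{A stationary random bolt}

\begin{lem}\label{lem-chain}
There are a probability space with an invertible measure-preserving map
$\sigma$, and random variables $x_k\in\R$, $s_k\in\Gamma_{j(k)}$, $k\in\Z$,
such that almost surely
\[
x_{k+1}=s_kx_k,\qquad x_k\circ\sigma=x_{k+2},\qquad s_k\circ\sigma=s_{k+2}.
\]
The law of $x_k$ is $\mu^+$ for even $k$ and $\mu^-$ for odd $k$.
\end{lem}

\begin{proof}
The limit set of $\Gamma_j$ is a null set. So there is a Borel map $\pi_j$,
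defined almost everywhere on $\R$, which selects one point from each
$\Gamma_j$-orbit. The functions $\phi\circ\pi_j$, with $\phi$ bounded, are in
$L^\infty(\Gamma_j)$. Hence $\mu^+$ and $\mu^-$ have the same image under
$\pi_j$. We disintegrate both measures along the fibers of $\pi_j$.

For even $k$, draw $x_{k+1}$ from the conditional measure of $\mu^-$ on the
$\Gamma_1$-orbit of $x_k$. For odd $k$, draw $x_{k+1}$ from the conditional
measure of $\mu^+$ on the $\Gamma_2$-orbit of $x_k$. The first transition
kernel takes $\mu^+$ to $\mu^-$, and the second takes $\mu^-$ to $\mu^+$. By
Kolmogorov's extension theorem we obtain a Markov chain indexed by $\Z$, whose
law is invariant under the shift $\sigma$ by two steps. Only countably many
points are fixed by nontrivial elements of $\Gamma_1$ or $\Gamma_2$, so $s_k$
is almost surely determined by $x_k$ and $x_{k+1}$.
\end{proof}

Define $\gamma_k\in G$, for $k\in\Z$, by $\gamma_0=\mathrm{id}$ and
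$\gamma_{k+1}=s_k\gamma_k$. Then $x_k=\gamma_kx_0$. Put
\[
o_k=\gamma_k^{-1}o,\qquad I_k=[o_k,o_{k+1}],\qquad
U_k(z)=(-1)^kg_{j(k)}(\gamma_kz).
\]
Since $g_{j(k-1)}\circ\gamma_{k-1}=g_{j(k-1)}\circ\gamma_k$, we have
\begin{equation}\label{eq-telescope}
U_0=g_1,\qquad U_k(z)-U_{k-1}(z)=(-1)^kh(\gamma_kz).
\end{equation}
The segment $\gamma_kI_k=[o,s_k^{-1}o]$ is contained in $\cC_{j(k)}$. So
\eqref{eq-split} gives
\begin{equation}\label{eq-Ubound}
|U_k(z)|\le C\,\e^{\theta\dist(z,I_k)}.
\end{equation}

Let $R$ be the rotation about $o$ which takes $x_0$ to $\infty$. The
\emph{height} of a geodesic segment is the maximum of $\im z$ on it. Let $H_k$
be the height of $RI_k$.

\begin{lem}\label{lem-heights}
Almost surely, $H_k$ fails to tend to $0$ in at least one of the directions
$k\to+\infty$, $k\to-\infty$.
\end{lem}

\begin{proof}
We have $I_k\circ\sigma=\gamma_2I_{k+2}$. The map
$(R\circ\sigma)\gamma_2R^{-1}$ fixes $\infty$, so it multiplies all heights by
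one positive number $\lambda$. Thus $H_k\circ\sigma=\lambda H_{k+2}$ for all
$k$. The event that $H_k\to0$ in both directions is therefore
$\sigma$-invariant. On this event there is a smallest index $k^*$ at which
$H_k$ is maximal, and $k^*\circ\sigma=k^*-2$. So the probabilities of the
disjoint events $\{k^*=l\}$ are $2$-periodic in $l$, and they must all vanish.
\end{proof}

\subsection{A geometric lemma}
We have no moment bound on the lengths of the segments $I_k$, because $\mu$ is
an arbitrary integrable annihilator. The next lemma requires none.

\begin{lem}\label{lem-geometry}
Let $\zeta_0=\imag,\zeta_1,\zeta_2,\ldots$ be points of $\C_+$, and suppose
that the heights of the segments $[\zeta_k,\zeta_{k+1}]$ do not tend to $0$.
Let $K\ge0$ and $\epsilon>0$. Then there are integers $n=n(y)$, with
$n(y)\to+\infty$ as $y\to+\infty$, such that the following holds for large $y$
and all $z$ with $d(z,\imag y)\le1$.

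\noindent$(a)$ For $0\le k\le n$, we have $d(z,\zeta_k)\ge K$, and $z$ is
within distance $2$ of the vertical ray from $\zeta_k$ to $\infty$.

\noindent$(b)$ We have
$\dist(z,[\zeta_n,\zeta_{n+1}])\le(1+\epsilon)\log(n+1)+C(K,\epsilon)$.
\end{lem}

\begin{proof}
Let $t_k$ be the height of $[\zeta_k,\zeta_{k+1}]$. We use the elementary fact
that $\re z$ varies by at most $2t$ along a geodesic segment of height $t$.
Put $\alpha=\e^{-K-1}$ and
\[
\eta_k=\frac{\delta y}{(k+1)^{1+\epsilon}},\qquad\text{where }\
2\delta\sum_{k=0}^{+\infty}\frac1{(k+1)^{1+\epsilon}}=\alpha.
\]
Let $n$ be the first index with $t_n\ge\eta_n$. It exists because $t_k$ does
not tend to $0$. It tends to infinity with $y$ because each $t_k$ is finite.

Suppose that $\alpha y\ge1$. For $k\le n$, the minimality of $n$ gives
\[
|\re\zeta_k|\le\sum_{l<k}2\eta_l\le\alpha y,\qquad\im\zeta_k\le\alpha y.
\]
Hence $d(\imag y,\zeta_k)\ge K+1$. The point $\re\zeta_k+\imag y$ lies on the
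vertical ray from $\zeta_k$, at distance at most $\alpha$ from $\imag y$. This
proves $(a)$.

Let $\zeta$ be the first point of $[\zeta_n,\zeta_{n+1}]$ with
$\im\zeta\ge\eta_n$. Either $\zeta=\zeta_n$, or $[\zeta_n,\zeta]$ has height
$\eta_n$. In both cases $|\re\zeta|\le2\alpha y$ and $\im\zeta\le\alpha y$, so
that $|\imag y-\zeta|\le2y$. Consequently,
\[
\cosh d(\imag y,\zeta)=1+\frac{|\imag y-\zeta|^2}{2y\im\zeta}
\le1+\frac{2}{\delta}(n+1)^{1+\epsilon},
\]
and $(b)$ follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop-flow}}
The functions $h$ and $\omega_K$ are $|\mu|$-integrable, since they are
dominated by $2Nh$. We apply Birkhoff's ergodic theorem to $\sigma$. Almost
surely, and for all $K=1,2,\ldots$, the limits
\[
A=\lim_{n\to+\infty}\frac1n\sum_{k=1}^n(-1)^kh(x_k),\qquad
W_K=\lim_{n\to+\infty}\frac1n\sum_{k=1}^n\omega_K(x_k)
\]
exist. The same theorem for $\sigma^{-1}$ shows that the averages over
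$-n\le k\le0$ have the same limits. The expectations of $A$ and $W_K$ are
$\frac12\int h\,\diff\mu$ and $\frac12\int\omega_K\,\diff|\mu|$. By dominated
convergence, $W_K$ decreases to $0$ almost surely. It suffices to show that
$A=0$ almost surely.

Consider a sample for which $A\ne0$ and for which the almost sure statements
above, including Lemma \ref{lem-heights}, hold. Choose $K$ with
$W_K<\frac12|A|$, and choose $\epsilon>0$ with $\theta(1+\epsilon)<1$. Let $z$
tend to $x_0$ with $\dist(z,[o,x_0))\le1$. Then $d(Rz,\imag y)\le1$ for some
$y$ which tends to $+\infty$.

Suppose first that $H_k$ does not tend to $0$ as $k\to+\infty$. We apply Lemma
\ref{lem-geometry} to the points $\zeta_k=Ro_k$ and to $Rz$. The isometry
$\gamma_kR^{-1}$ takes $\zeta_k$ to $o$ and $\infty$ to $x_k$. So part $(a)$
says that $\gamma_kz\in\Omega_K(x_k)$, and hence that
\[
|h(\gamma_kz)-h(x_k)|\le\omega_K(x_k),\qquad0\le k\le n.
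\]
Part $(b)$ and \eqref{eq-Ubound} give
$U_n(z)=O(n^{\theta(1+\epsilon)})=\mathrm o(n)$. By \eqref{eq-telescope},
\[
g_1(z)=U_n(z)-\sum_{k=1}^n(-1)^kh(\gamma_kz),
\]
and we conclude that $|g_1(z)+nA|\le nW_K+\mathrm o(n)$.

Suppose next that $H_k$ does not tend to $0$ as $k\to-\infty$. We take
$\zeta_k=Ro_{-k}$, so that $[\zeta_n,\zeta_{n+1}]=RI_{-n-1}$. The same
argument, applied to the identity
\[
g_1(z)=U_{-n-1}(z)+\sum_{k=-n}^0(-1)^kh(\gamma_kz),
\]
gives $|g_1(z)-nA|\le nW_K+\mathrm o(n)$.

In both cases $n\to+\infty$, so $g_1(z)$ tends to $+\infty$ or to $-\infty$.
By the consequence of Theorem \ref{thm-plessner} noted above, $x_0$ belongs to
a Lebesgue null set which depends only on $g_1$. The law of $x_0$ is
absolutely continuous, so this happens with probability zero. Hence $A=0$
almost surely, and $\int h\,\diff\mu=0$. \qed

\section{Proofs of the main results}\label{sec-proofs}

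\subsection{Proof of Theorem \ref{thm-fuchsian}}
We first note that, without any assumption on $G$,
\begin{equation}\label{eq-chain}
\cD^p\subset\cA^p\subset\cB^p,\qquad1<p\le+\infty.
\end{equation}
The second inclusion holds because the bolt sums are continuous functionals on
$L^p$ (weak-star continuous if $p=\infty$) which vanish on
$L^\infty(\Gamma_1)+L^\infty(\Gamma_2)$. For the first, let $h\in\cD^p$, and
let $f\in L^{p'}$ annihilate $L^\infty(\Gamma_1)+L^\infty(\Gamma_2)$, where
$p'$ is the dual exponent. Then $\int Nh\,|f|\,\diff m<+\infty$. Proposition
\ref{prop-flow} gives $\int hf\,\diff m=0$, and so $h\in\cA^p$ by the
Hahn-Banach theorem.

For $p<+\infty$, the theorem now follows from Proposition \ref{prop-dense}.
The case $p=\infty$ follows as well, because
$\cD^\infty=\cD^2\cap\cB^\infty$ has codimension at most one in $\cB^\infty$.
\qed

\subsection{Proof of Theorem \ref{thm-Lp}}
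The Fej\'er means of a bounded periodic function converge to it boundedly and
almost everywhere. So the closure of $\M$ in $L^p$ is $\cA^p$, and its
weak-star closure in $L^\infty$ is $\cA^\infty$.

The function $\log|x|$ is in $L^p$, and its Poisson extension is
\[
\log|z|=\tfrac12\log(\beta\im z)-\tfrac12\log\im\iota(z).
\]
The two terms on the right are not harmonic, but they are invariant under
$\Gamma_1$ and $\Gamma_2$, respectively. Hence $\log|x|\in\cB^p$. By
\eqref{eq-lyap}, the functions in $\cB^p$ which are annihilated by $\psi_0$
form a hyperplane $\cB_0^p$, with $\log|x|\notin\cB_0^p$. We have
$\cD^p\subset\cA^p\subset\cB_0^p$, and Proposition \ref{prop-cross} forces
\begin{equation}\label{eq-equal}
\cD^p=\cA^p=\cB_0^p.
\end{equation}
This proves the theorem. \qed

\subsection{Proofs of Theorems \ref{thm-closure} and \ref{thm-synthesis}}
The series $\sum a_ne_n$ which converge absolutely in $\C_+$ are exactly the
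$2$-periodic harmonic functions which are bounded for $\im z\ge1$. By Lemma
\ref{lem-cusps}, condition $(iii)$ therefore says that $h$ splits. The
implication $(i)\Rightarrow(ii)$ holds because the bolt functions and $\psi_0$
are in $\M^\perp$. The implication $(ii)\Rightarrow(iii)$ follows from
\eqref{eq-equal} with $p=2$. The implication $(iii)\Rightarrow(i)$ follows
from \eqref{eq-chain} with $p=\infty$. This proves Theorem \ref{thm-closure}.

By the equivalence of $(i)$ and $(ii)$, the closed span of the bolt functions
and $\psi_0$ has the same annihilator in $L^\infty(\R)$ as $\M^\perp$. So the
two spaces coincide, which is Theorem \ref{thm-synthesis}. \qed

\section{Final remarks}\label{sec-final}

\subsection{Two atomic inner functions in the Hardy space}
Let $H^p$ be the space of functions in $L^p$ whose Poisson extension is
holomorphic. The Cayley transform identifies it with the Hardy space of the
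unit disk. Put
\[
\cS_\beta=\operatorname{span}\big\{\e^{\imag\pi nz},\ \e^{-\imag\pi\beta n/z}:
\ n=0,1,2,\ldots\big\}.
\]
The algebra generated by $\cS_\beta$ was studied by Matheson and Stessin
\cite{MS}. In \cite[Section 9]{CHM}, it is shown that the closure of
$\cS_\beta$ has infinite codimension in $H^2$ for $\beta>1$. We can now
identify this closure. There is no exceptional functional here.

\begin{thm}\label{thm-hardy}
$(1<\beta<+\infty,\ 1<p<+\infty)$ A function in $H^p$ belongs to the closure
of $\cS_\beta$ if and only if all its bolt sums vanish. In particular,
$H^2\ominus\cS_\beta$ is the closed span of the alternating sums of
reproducing kernels over the closed bolts.
\end{thm}

\begin{proof}
The necessity is clear. Let $\mathbf Q:L^p\to H^p$ be the Riesz projection,
transferred from the disk. Each generator of $\M$ is either in $\cS_\beta$ or
antiholomorphic, and $\mathbf Q$ takes antiholomorphic functions to constants.
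Hence $\mathbf Q\cA^p\subset\clos\cS_\beta\subset\cB^p$.

Let $h\in H^p\cap\cB^p$. By Theorem \ref{thm-Lp}, we can write
$h=h_0+\kappa\log|x|$ with $h_0\in\cA^p$ and $\kappa\in\C$. Then
\[
h=\mathbf Qh=\mathbf Qh_0+\tfrac12\kappa\log z+\text{constant},
\]
so that $\kappa\log z\in\cB^p$. But $\log z$ takes different values at the two
points \eqref{eq-pair}. It follows that $\kappa=0$ and
$h=\mathbf Qh_0\in\clos\cS_\beta$.
\end{proof}

\subsection{The range of the extension operator}
Let $J=[-\beta,\beta]\setminus[-1,1]$. Theorem \ref{thm-B} is proved in
\cite[Theorem 8.2]{CHM} by constructing a linear operator $\mathbf E$ which
extends each function $v$ of bounded variation on $J$ to an element
$\mathbf Ev\in\M^\perp$ with $\int_{-1}^1\mathbf Ev\,\diff x=0$. The following
answers the question raised in \cite[Remark 8.4]{CHM}.

\begin{cor}
$(1<\beta<+\infty)$ We have
$\M^\perp=\operatorname{span}\{\psi_0\}\oplus\clos(\operatorname{im}\mathbf E)$.
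\end{cor}

\begin{proof}
The right-hand side is a closed subspace of $\M^\perp$. The sum is direct
because $\int_{-1}^1\psi_0\,\diff x=1$. By Theorem \ref{thm-synthesis}, it is
enough to show that this subspace contains every bolt function $f$. As $f$ is
smooth, $f-\mathbf E(f|_J)$ is defined, and it is an element of $\M^\perp$
which vanishes on $J$. By \cite[Proposition 6.1]{CHM}, such an element is
determined by its restriction to $[-1,1]$, and this restriction is fixed by
the square of the Perron-Frobenius operator of $\tau_\beta$. By
\cite[Theorem 7.2]{CHM}, the only unimodular eigenvalue of that operator is
$1$, and it is simple. So the restriction is a multiple of $\varrho_0$, and
$f-\mathbf E(f|_J)$ is a multiple of $\psi_0$.
\end{proof}

\subsection{Two questions left open}
Both concern the endpoint $p=\infty$. The function $\log|x|$ is unbounded, so
Theorem \ref{thm-Lp} does not decide whether $\psi_0$ can be omitted from
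Theorem \ref{thm-synthesis}. Also, the Riesz projection is unbounded on
$L^\infty$, and we have not obtained Theorem \ref{thm-hardy} for the weak-star
topology of $H^\infty$.

\end{document}
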